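\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LL}{\mathbb L}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ceb}{\mathcal C^{\mathrm{EB}}}
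\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title{Entanglement Bootstrap and DHR Theory via Recovery Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato and Ogata proved that, for a two-dimensional spin system obeying the
entanglement-bootstrap axioms, the anyon types defined by information convex
sets are the irreducible Doplicher--Haag--Roberts sectors, and that the two
descriptions have the same fusion spaces. We give a short proof of this theorem,
under the same hypotheses and with the same correspondences. The proof starts
from the axioms, and its main tool is the recovery map of a quantum Markov
state. It needs no parent Hamiltonian, no modular theory, no entropy
maximization, and no conjugate sectors.
\end{abstract}
\maketitle

\section*{Introduction}

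A gapped ground state in two dimensions is expected to determine a finite set of
anyon types, together with their fusion spaces~\cite{Kitaev}. There are two
rigorous ways to define such data without solving a model.

The entanglement bootstrap of Shi, Kato, and Kim~\cite{SKK} assumes two entropy
identities around each site. It studies the states of a region that cannot be
told locally from the reference state. On an annulus these states form a simplex,
whose vertices are the anyon types. On a disk with two holes, the states with
given boundary charges are the density matrices on a fusion space.

The Doplicher--Haag--Roberts (DHR) theory~\cite{DHR,BF} was brought to spin
systems by Naaijkens~\cite{Naaijkens} and Ogata~\cite{Ogata}. Here an anyon type
is a class of irreducible representations that are equivalent to the reference
representation outside every cone. Haag duality provides a tensor product of
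such representations, and the fusion spaces are spaces of intertwiners.

Solvable models give one link between the two theories. Kim and Ranard~\cite{KR}
mapped bootstrap states with a gappable boundary to string-net states, whose
sectors were determined by Bols and Kj{\ae}r~\cite{BK1,BK2}. Liu and van
Luijk~\cite{LvL} showed that Haag duality is an asymptotic Markov property.
The direct and general comparison is the following theorem of Kato and
Ogata~\cite[Theorems~4.1 and~8.3]{KO}.

\begin{ithm}
Let $\omega$ be a pure state satisfying the entanglement-bootstrap axioms. Its
bootstrap anyon types correspond bijectively to its irreducible DHR sectors. For
any types $a,b,c$, filling the two holes by Petz maps induces an affine bijection
from the density matrices on the bootstrap fusion space $V_{ab}^c$ onto the
normalized positive endomorphisms of $\rho_a\otimes\rho_b$ supported on its
$c$-component.
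\end{ithm}

The precise statements are Theorems~\ref{thm:sectors} and~\ref{thm:fusion}. The
proof in~\cite{KO}, the only one we know, uses a commuting parent Hamiltonian,
Tomita--Takesaki theory, the split property, and the deformation and merging
theory of information convex sets. To show that the reference vector is cyclic
for $\rho_a\otimes\rho_b$, it merges three annuli and constructs conjugate
sectors. Our purpose is to give a proof that uses none of these. It rests on two
observations.

The first is that a single recovery map sweeps all excitations on one side of a
ring into a small neighborhood of one face of the ring (Lemma~\ref{lem:sweep}).
Two sweeps move a charge to any prescribed place. Two sweeps and a limit extend a
state from a finite region to infinity. This replaces the deformation theory.

The second is that the Markov property across one lattice line controls the
tensor product. It shows that the vector state $\mu$ of $\rho_a\otimes\rho_b$ is
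itself Markov across the line. Hence the states with filled holes are exactly
the states dominated by a multiple of $\mu$ (Proposition~\ref{prop:dominated}).
Combined with the Kadison--Schwarz inequality, the same property gives
cyclicity (Proposition~\ref{prop:cyclic}). The fusion theorem is then the usual
correspondence between dominated states and positive operators in the commutant.

Several ideas are borrowed. Face-by-face recovery is due to Kim~\cite{Kim} and
is developed in~\cite{SKK}. The use of support projections follows Kim, Lin,
Ranard, and Shi~\cite{KLRS}. Our proof of Haag duality is the error-free case of
the recovery argument in~\cite{LvL}. The link between moving excitations and
extending states is a theme of Kim, Kitaev, and Ranard~\cite{KKR}.
From~\cite{KO} we keep the use of the Krein--Milman theorem and of a projection
argument of Bols and Vadnerkar~\cite{BV} in the classification, and the use of
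the commutant in the last step. All these arguments are proved here in the form
we need. Our only outside inputs are strong subadditivity, the structure of
finite-dimensional Markov states (Lemma~\ref{lem:markov}), and standard facts on
operator algebras. The existence of conjugates, a further result of~\cite{KO}, is
neither used nor reproved. That paper also mentions related work in progress by
Bols and Kj{\ae}r, which we have not seen.

Section~\ref{sec:eb} fixes the setting and constructs the recovery maps.
Section~\ref{sec:haag} proves Haag duality, and Section~\ref{sec:dhr} recalls the
DHR tensor product. Section~\ref{sec:sectors} classifies the sectors.
Sections~\ref{sec:merging} and~\ref{sec:cyclic} study the state $\mu$ and prove
cyclicity, and Section~\ref{sec:fusion} deduces the fusion theorem. Two facts of
lattice geometry are proved in Appendix~\ref{app}.

\section{Entanglement bootstrap}\label{sec:eb}

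\subsection{Setting and notation}\label{sec:setting}
The setting is that of~\cite{KO}.

\subsubsection{Lattice regions}
Let $\LL$ be the set of closed faces of the regular hexagonal tiling of the
plane, with graph distance $d$. We give the faces integer coordinates
$(h_1,h_2,h_3)$ with sum zero, so that adjacent faces differ by a permutation of
$(1,-1,0)$. A \emph{region} is a subset of $\LL$, and $XY$ denotes a disjoint
union. Put
\begin{gather*}
 X^{+r}=\{f:d(f,X)\le r\},\qquad X^+=X^{+1},\\
 \cN(X)=X^+\setminus X,\qquad X^-=X\setminus (X^c)^+.
\end{gather*}
We write $f$ for the region $\{f\}$. The \emph{graph disk} of radius $n$ about a
face $o$ is $K_o(n)=o^{+n}$, and $\Gamma_n$ is the one about the origin. The
\emph{ring} $C_o(n)=K_o(n)\setminus K_o(n-1)$ is a cycle of $6n$ faces. An
\emph{arc} is a nonempty proper connected subset of a ring. A \emph{disk} is a
finite nonempty connected region with connected complement.

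A \emph{graph annulus} is a region $K_o(t)\setminus K_o(s)$ with $s\ge19$ and
$t-s\ge25$. Its \emph{hole} is $K_o(s)$ and its \emph{outer disk} is $K_o(t)$. An
inclusion $A\subset A'$ of graph annuli is \emph{essential} if the hole of $A'$
lies in the hole of $A$.

\subsubsection{Algebras and states}
A face $f$ carries a Hilbert space $\cH_f$ of dimension between $2$ and a
constant $q$. The quasi-local algebra of a region $X$ is $\A_X$, and
$\A=\A_\LL$. States are states on $\A$ unless we say otherwise, and two states
agree \emph{on $X$} if they agree on $\A_X$. For finite $X$, the density matrix of
$\psi$ on $X$ is $\psi_X$, and its support projection is $p_X^\psi$.

Let $B$ be finite. A unital completely positive (UCP) map $\A_{XB}\to\A_B$ is
always extended to $\A$ by the identity on the remaining tensor factors. If
$X_N$ increases to $X$, every sequence of UCP maps $\A_{X_NB}\to\A_B$ has a
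subsequence that converges on all local observables. Its limit extends to a UCP
map $\A_{XB}\to\A_B$, which we call a \emph{limit} of the sequence.

\subsubsection{Quantum Markov states}
For disjoint finite regions, let $S(X|B)=S(XB)-S(B)$ and
$I(X:Z|B)=S(X|B)-S(X|BZ)$, where $S$ is the von Neumann entropy. The second
quantity is symmetric in $X$ and $Z$. Strong subadditivity says that
$I(X:Z|B)\ge0$, or equivalently that $S(X|B)+S(X|C)\ge0$.

The Petz map of $\psi_{XB}$ is the channel
$y\mapsto\psi_{XB}^{1/2}\psi_B^{-1/2}y\,\psi_B^{-1/2}\psi_{XB}^{1/2}$ on the
support of $\psi_B$, extended in any fixed way to a channel on all of $\A_B$. We
denote its trace adjoint by $\cR^\psi_{XB\to B}:\A_{XB}\to\A_B$. For
$B=\varnothing$ this is $x\mapsto\psi(x)1$.

\begin{lem}[\cite{Petz,HJPW}]\label{lem:markov}
Let $X,B,Z$ be disjoint finite regions and let $\psi$ be a state.
\begin{enumerate}[(i)]
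\item $I(X:Z|B)_\psi=0$ if and only if some UCP map $\Phi:\A_{XB}\to\A_B$
satisfies $\psi\circ\Phi=\psi$ on $XBZ$. One can then take
$\Phi=\cR^\psi_{XB\to B}$.
\item If $I(X:Z|B)_\psi=0$, then
$p^\psi_{XB}\,p^\psi_{BZ}=p^\psi_{BZ}\,p^\psi_{XB}=p^\psi_{XBZ}$.
\end{enumerate}
\end{lem}

Part (ii) is read off from the decomposition
$\psi_{XBZ}=\bigoplus_j t_j\,\psi_{XB_j^L}\otimes\psi_{B_j^RZ}$ of
\cite[Theorem~6]{HJPW}; see also~\cite{KLRS}.

\subsubsection{The axioms}
We fix a pure state $\omega$, with GNS triple $(\cH,\pi,\Omega)$, and write
$p_X=p_X^\omega$. We assume that for every face $f$, and every
$B\subset\cN(f)$ that is empty or an arc,
\begin{equation}\label{eq:axioms}
 S(f|B)_\omega+S(f|\cN(f)\setminus B)_\omega=0.
\end{equation}
The case $B=\varnothing$ is Axiom A0, and the other cases are Axiom A1.

\subsubsection{Information convex sets}\label{sec:ics}
Let $Y$ be a region. A state $\tau$ on $\A_Y$ belongs to the \emph{information
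convex set} $\Sigma(Y)$ if it is the restriction of a state $\psi$ with
$\psi_{f^+}=\omega_{f^+}$ for all $f\in Y$. We call $\psi$ a \emph{witness} of
$\tau$.

The \emph{anyon types} $a\in\ceb$ label the extreme points $\sigma_A^a$ of
$\Sigma(A)$ for graph annuli $A$, in such a way that $\sigma^a_{A'}$ restricts to
$\sigma^a_A$ under each essential inclusion $A\subset A'$. Any two graph annuli
are joined by a chain of essential inclusions: enlarge both outer disks until
the annuli contain a common large annulus. So the labels on one annulus determine
all the others.

Let $B_1,B_2$ be graph annuli with holes $D_1,D_2$ and disjoint outer disks. Let
$B_3$ be a graph annulus whose hole contains $B_1$ and $B_2$, let $K$ be its outer
disk, and put $Y_0=K\setminus D_1D_2$. The set $\Sigma_{ab}^c(Y_0)$ consists of the
elements of $\Sigma(Y_0)$ with marginals $\sigma^a_{B_1}$, $\sigma^b_{B_2}$,
$\sigma^c_{B_3}$. The \emph{fusion space} $V_{ab}^c$ is a Hilbert space, of finite
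dimension $N_{ab}^c$, equipped with an affine bijection
\begin{equation}\label{eq:iota}
 \iota^{abc}:\cD(V_{ab}^c)\longrightarrow\Sigma_{ab}^c(Y_0),
\end{equation}
where $\cD$ denotes the set of density matrices.

These definitions come from the structure theorems of~\cite{SKK}. We do not rely
on those theorems: the existence of the labels, and of \eqref{eq:iota} for the
regions we use, comes out of the proofs of Theorems~\ref{thm:sectors}
and~\ref{thm:fusion}.

\subsection{Recovery maps}

\begin{defn}
The set of \emph{excitations} of a state $\psi$ is
\[
 E(\psi)=\{f\in\LL:\psi(p_{f^+})<1\}.
\]
For a region $D$, let $\cF_D$ be the set of states with $E(\psi)\subset D$.
\end{defn}

If $\psi'\le\lambda\psi$ for a constant $\lambda$, then $E(\psi')\subset E(\psi)$.
Thus $\cF_D$ is a weak$^*$-compact face of the state space. The next lemma
transfers identities from a pure state to every state with the same local
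support.

\begin{lem}\label{lem:transfer}
Let $\varphi$ be a pure state, $X$ a finite region, and $x\in\A_X$. Suppose that
$\varphi(xy)=0$ for all $y\in\A_{X^c}$. Then $\psi(xy)=0$ for all
$y\in\A_{X^c}$ and every state $\psi$ with $\psi(p_X^\varphi)=1$.
\end{lem}

\begin{proof}
The GNS space of $\varphi$ has the form $\cH_X\otimes\cK$, with $\A_{X^c}$ acting
irreducibly on $\cK$. Let $\sum_j t_j\,e_j\otimes k_j$, $t_j>0$, be a Schmidt
decomposition of the GNS vector. By weak density we may replace $y$ in the
hypothesis by $|k_i\rangle\langle k_j|$, which gives $\langle e_i,xe_j\rangle=0$.
So $pxp=0$ for $p=p_X^\varphi$, and $\psi(xy)=\psi(pxyp)=\psi(pxp\,y)=0$.
\end{proof}

\begin{lem}\label{lem:face}
Let $B\subset\cN(f)$ be empty or an arc. If $f\notin E(\psi)$, then
\[
 \psi\circ\cR^\omega_{fB\to B}=\psi\quad\text{on }fB\cup(f^+)^c.
\]
In particular $\psi_f=\omega_f$, and $p_{f^+}\ne1$.
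\end{lem}

\begin{proof}
For finite $Z\subset(f^+)^c$, strong subadditivity and \eqref{eq:axioms} give
\[
 I(f:Z|B)_\omega=S(f|B)_\omega-S(f|BZ)_\omega
 \le S(f|B)_\omega+S(f|\cN(f)\setminus B)_\omega=0.
\]
Hence the identity holds for $\psi=\omega$. For general $\psi$, apply
Lemma~\ref{lem:transfer} with $X=f^+$ to $x-\cR^\omega_{fB\to B}(x)$,
$x\in\A_{fB}$. The case $B=\varnothing$ gives $\psi_f=\omega_f$. If $p_{f^+}$
were $1$, this would hold for every state, which is impossible as
$\dim\cH_f\ge2$.
\end{proof}

\begin{prop}[Recovery]\label{prop:recovery}
Let $K\subset K'$ be disks and $X=K'\setminus K$. Let $W$ be either $K$ or
$(K')^c$, and put $B=W\cap\cN(X)$. There is a UCP map $\Phi:\A_{XB}\to\A_B$ such
that
\[
 \psi\circ\Phi=\psi\quad\text{on }XB\cup(X^+)^c
\]
for every state $\psi$ without excitations in $X$.
\end{prop}

We call $\Phi$ the \emph{outward} recovery of $X$ if $W=K$, and the \emph{inward}
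recovery if $W=(K')^c$. In both cases $XB\cup(X^+)^c$ contains $WX$.

\begin{proof}
We can list $X$ as $f_1,\dots,f_m$ so that each
\[
 B_j=\cN(f_j)\cap(W\cup\{f_1,\dots,f_{j-1}\})
\]
is an arc. For $W=K$ this follows by repeated use of Lemma~\ref{lem:shelling}.
For $W=(K')^c$ reverse that list, which replaces each arc by its complement. Put
$Z_j=B\cup\{f_1,\dots,f_j\}\cup(X^+)^c$, so that $Z_j\cap f_j^+=f_jB_j$. The map
$\Phi_j=\cR^\omega_{f_jB_j\to B_j}$ sends $\A_{Z_j}$ into $\A_{Z_{j-1}}$, and it
preserves $\psi$ on $Z_j$ by Lemma~\ref{lem:face}. Take
$\Phi=\Phi_1\circ\dots\circ\Phi_m$.
\end{proof}

\begin{cor}\label{cor:unique}
Let $K$ be a disk.
\begin{enumerate}[(i)]
\item Two states that agree on $K$, and have no excitations in $K'\setminus K$
for a disk $K'\supset K$, agree on $K'$.
\item A state without excitations in $K$ agrees with $\omega$ on $K$.
\item There is a UCP map $\cE_K:\A_{(K^-)^c}\to\A_{K\setminus K^-}$ with
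$\psi\circ\cE_K=\psi$ on $\LL$ for every $\psi\in\cF_K$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is outward recovery. For (ii), start from one face of $K$ by
Lemma~\ref{lem:face} and apply (i). For (iii), take a limit of the outward
recoveries of $\Gamma_N\setminus K$.
\end{proof}

We need two more instances of the Markov property, one for rings and one for
lines.

\begin{lem}\label{lem:ring}
Let $B$ be an arc of a ring $C$, and let $U,V$ be the two components of $C^c$, in
either order. There is a UCP map $\Phi:\A_{UB}\to\A_B$ with
$\omega\circ\Phi=\omega$ on $UBV$.
\end{lem}

\begin{proof}
If $U$ is finite, then $B$ and $UB$ are disks, and we use the outward recovery
of $U$. If $V$ is finite, the first case shows that $I(V:Z|B)_\omega=0$ for all
finite $Z\subset U$. Take a limit of the maps $\cR^\omega_{ZB\to B}$ as $Z$
increases to $U$.
\end{proof}

Let $h=\pm h_i+k$ for some $i\in\{1,2,3\}$ and $k\in\mathbb Z$. It defines two
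complementary half-planes and a line,
\begin{equation}\label{eq:halfplanes}
 L=\{h\le0\},\qquad R=\{h\ge1\},\qquad M=\{h=0\}\subset L.
\end{equation}
Fix $o\in M$, and let $L_n,R_n,M_n$ be their intersections with $K_o(n)$.

\begin{lem}\label{lem:line}
Let $\psi$ be a state without excitations in $R$. For every $n\ge1$ there is a UCP
map $\Theta:\A_{L_n}\to\A_{M_n}$ with $\psi\circ\Theta=\psi$ on $L_nR$.
\end{lem}

\begin{proof}
For $N\ge n$, the regions $M_n$ and $M_nR_N$ are disks, and $R_N$ is not adjacent
to $L\setminus M$. Outward recovery of $R_N$ gives
$I(L_n\setminus M:R_N|M_n)_\psi=0$. Take $\Theta=\cR^\psi_{L_n\to M_n}$, which
does not depend on $N$.
\end{proof}

\subsection{Sweeping excitations}
We erase one side of a ring together with one face of the ring, and regrow that
side from the remaining arc. Excitations on the erased side then survive only
near the missing face.

\begin{lem}[Sweeping]\label{lem:sweep}
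Let $C=C_o(n)$ with $n\ge3$, let $g\in C$, and let $U,V$ be the two components of
$C^c$, in either order. If $\psi$ has no excitations in $C^{+2}$, there is a state
$\psi'$ with
\[
 \psi'=\psi\ \text{ on }V,\qquad E(\psi')\subset(E(\psi)\cap V)\cup K_g(3).
\]
If $U$ is finite, then $\psi'=\sum_j\psi(k_j^*\,\cdot\,k_j)$ for finitely many
$k_j\in\A$.
\end{lem}

\begin{proof}
Let $\Phi$ be the map of Lemma~\ref{lem:ring} for the arc $B=C\setminus g$, and
put $\psi'=\psi\circ\Phi\circ\cR^\omega_{g\to\varnothing}$. Then $\psi'=\psi$ on
$V$, and the last assertion is the Kraus decomposition.

The region $C^{+2}$ consists of five rings. Choose a path $\gamma$ through $g$
with one face in each of them. The slit annulus $W=C^{+2}\setminus\gamma$ is a
disk, so $\psi=\omega$ on $W$ by Corollary~\ref{cor:unique}(ii). Since $\Phi$ maps
$\A_{U\cup W}$ into $\A_W$, we get
\[
 \psi'=\psi\circ\Phi=\omega\circ\Phi=\omega\quad\text{on }U\cup W.
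\]
If $f\notin K_g(3)$, then $f^+$ misses $\gamma$. As $f^+$ has diameter $2$, it lies
in $V$ or in $U\cup W$. This gives the bound on $E(\psi')$.
\end{proof}

The next statement is the only case of the isomorphism theorem of~\cite{SKK} that
we need.

\begin{prop}[Extension to infinity]\label{prop:extension}
Let $K=K_o(t)$ with $t\ge11$, and let $H\subset K_o(t-11)$. Then restriction is an
isometric affine bijection $\Sigma(H^c)\to\Sigma(K\setminus H)$.
\end{prop}

\begin{proof}
A witness of $\tau\in\Sigma(H^c)$ lies in $\cF_K$, so $\tau=\tau\circ\cE_K$. The
contraction $\cE_K$ maps $\A_{H^c}$ into $\A_{K\setminus H}$. Hence restriction is
isometric.

For surjectivity, let $\psi$ be a witness of an element of
$\Sigma(K\setminus H)$. Put $K_0=K_o(t-11)$, $v=(1,-1,0)$, and $g=o+(t-2)v$. Sweep
the outside of the ring $C_o(t-2)$ to $g$. The result agrees with $\psi$ on $K_0$,
and its excitations lie in $K_0\cup K_g(3)$.

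For $m\ge1$, put $o_m=g+mv$. The faces of $K_g(3)$ are at distance at most $m+3$
from $o_m$, and those of $K_0$ at distance at least $m+9$. So we may next sweep the
inside of $C_{o_m}(m+6)$ to the face $g_m=o_m+(m+6)v$. This gives a state $\psi_m$
that agrees with $\psi$ on $K_0$ and has excitations only in $K_0\cup K_{g_m}(3)$.

Since $g_m\to\infty$, a weak$^*$ limit point $\psi'$ of the $\psi_m$ lies in
$\cF_{K_0}$. It agrees with $\psi$ on $K_0$, and therefore on $K$ by
Corollary~\ref{cor:unique}(i). Let $f\notin H$. If $f^+\subset K$, then
$\psi'_{f^+}=\psi_{f^+}=\omega_{f^+}$. Otherwise $f^+$ misses $K_0$, and
$\psi'_{f^+}=\omega_{f^+}$ by Corollary~\ref{cor:unique}(ii). Thus $\psi'$ restricts
to the required element of $\Sigma(H^c)$.
\end{proof}

\section{Haag duality}\label{sec:haag}

A \emph{cone} is an open subset of the plane of the form
\[
 \Lambda=\bigl\{z+r(\cos\beta,\sin\beta): r>0,\ |\beta-\theta|<\phi\bigr\},
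 \qquad 0<\phi<\pi.
\]
Where a region is expected, $\Lambda$ stands for the set of faces contained in it,
and $\Lambda^c$ for the set of all other faces.

\begin{thm}\label{thm:haag}
Let $o$ be a face, and let $X$ be a region such that $X\cap C_o(n)$ is an arc for
infinitely many $n$. Then $\pi(\A_{X^c})'=\pi(\A_X)''$.
\end{thm}

The hypothesis is unaffected by taking complements or changing finitely many
faces. By Lemma~\ref{lem:cones}(i), it holds for all cones, for the half-planes
\eqref{eq:halfplanes}, and for the lattice cones of~\cite{KO}. The proof follows
the idea of~\cite{LvL}.

\begin{proof}
The inclusion $\supset$ is locality. Let $x\in\pi(\A_{X^c})'$ be a contraction.
Fix $n$ such that $B=X\cap C_o(n)$ is an arc. Let $\Phi$ be the map of
Lemma~\ref{lem:ring} for $U=K_o(n)^c$ and $V=K_o(n-1)$.

The region $F=K_o(n)\setminus X$ is finite and $\pi$ is irreducible, so
$x\in\pi(\A_F)'=\pi(\A_{F^c})''$. By Kaplansky's density theorem, $x$ is a weak
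limit of $\pi(y_\alpha)$ for contractions $y_\alpha\in\A_{F^c}$. The contractions
$\Phi(y_\alpha)$ lie in the matrix algebra $\A_{X\cap K_o(n)}$; let $x_n$ be a
limit point. For $u,v\in\A_V$ we have
\[
 \omega(u^*y_\alpha v)=\omega(\Phi(u^*y_\alpha v))=\omega(u^*\Phi(y_\alpha)v).
\]
Hence $\langle\pi(u)\Omega,(x-\pi(x_n))\pi(v)\Omega\rangle=0$. As $n$ grows, the
contractions $\pi(x_n)\in\pi(\A_X)$ therefore converge weakly to $x$.
\end{proof}

\section{DHR theory}\label{sec:dhr}

We recall the definitions from~\cite{BF,Naaijkens,Ogata}. A representation $\rho$
of $\A$ on $\cH$ satisfies the \emph{superselection criterion} if, for every cone
$\Lambda$, its restriction to $\A_{\Lambda^c}$ is unitarily equivalent to that of
$\pi$. It is \emph{localized} in $\Lambda$ if the two restrictions are equal. The
DHR category of a cone $\Lambda_0$ has as objects the representations that satisfy
the criterion and are localized in $\Lambda_0$. Its morphism spaces
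$(\rho,\rho')$ are the spaces of intertwiners, so $\End(\rho)=\rho(\A)'$.

Let $\cI$ be the set of unitary equivalence classes of irreducible representations
satisfying the criterion. Each class has a member localized in $\Lambda_0$, so
$\cI$ is also the set of classes of simple objects.

Fix a closed interval of forbidden directions. A cone is \emph{admissible} if its
closed interval of directions avoids it. Let $\cB$ be the norm closure of the
union of the algebras $\pi(\A_\Lambda)''$ over admissible $\Lambda$. If $\rho$
satisfies the criterion, then on each such $\A_\Lambda$ it has the form
$\Ad u\circ\pi$ for a unitary $u$. So there is a unique $*$-homomorphism
$\hat\rho$ on $\cB$ that is normal on each $\pi(\A_\Lambda)''$ and satisfies
$\hat\rho\circ\pi=\rho$. If $\rho$ is localized in an admissible cone, Haag duality
gives $\hat\rho(\cB)\subset\cB$. The tensor product of two such representations
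is $\rho_1\otimes\rho_2=\hat\rho_1\circ\rho_2$. We use only the following property
of it.

\begin{lem}\label{lem:tensor}
Let $L,R$ be as in \eqref{eq:halfplanes}. Let $\rho_1,\rho_2$ satisfy the criterion
and be localized in admissible cones $\Lambda_1\subset L$ and $\Lambda_2\subset R$.
For $x\in\A_L$ and $z\in\A_R$,
\[
 \rho_1(x)\in\pi(\A_L)'',\qquad \rho_2(z)\in\pi(\A_R)'',\qquad
 (\rho_1\otimes\rho_2)(xz)=\rho_1(x)\rho_2(z).
\]
\end{lem}

\begin{proof}
The operator $\rho_1(x)$ commutes with $\rho_1(\A_R)=\pi(\A_R)$, so it lies in
$\pi(\A_L)''$ by Theorem~\ref{thm:haag}. Also
$\hat\rho_1(\rho_2(x))=\hat\rho_1(\pi(x))=\rho_1(x)$.

We may assume that $z$ is local. Let $X\subset R$ be the union of $\Lambda_2$ and
the support of $z$. The same argument gives $\rho_2(z)\in\pi(\A_X)''$. The region
$X$ lies in a translate of $\Lambda_2$, so $\hat\rho_1$ is normal on $\pi(\A_X)''$.
It is the identity on $\pi(\A_X)$, and hence it fixes $\rho_2(z)$.
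\end{proof}

\section{Finitely excited states and superselection sectors}\label{sec:sectors}

The \emph{class} of a pure state is the unitary equivalence class of its GNS
representation. This section proves the first half of the main theorem.

\begin{thm}\label{thm:sectors}
Let $A$ be a graph annulus with hole $D$. For every $a\in\cI$, the face $\cF_D$
contains pure states of class $a$, and they all have the same marginal
$\sigma_A^a$ on $A$. The map $a\mapsto\sigma_A^a$ is a bijection from $\cI$ onto the
extreme points of $\Sigma(A)$. These have mutually orthogonal supports, and they
are compatible with essential inclusions. Thus $\cI$ is identified with $\ceb$.
\end{thm}

Call a state \emph{finitely excited} if $E(\psi)$ is finite. We show that $\cI$ is
the set of classes of finitely excited pure states, and that such a class can be
read off outside any disk containing the excitations.

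\subsection{Moving and detecting a charge}

\begin{lem}\label{lem:move}
Let $\varphi$ be a finitely excited pure state and $o$ a face. Then
$\cF_{K_o(3)}$ contains a pure state of the same class.
\end{lem}

\begin{proof}
Choose $n\ge6$ with $E(\varphi)\subset K_o(n-3)$, and choose $g\in C_o(n)$. Sweep
the inside of $C_o(n)$ to $g$, and then the inside of $C_g(n)$ to $o$. The result is
a state $\sum_j\varphi(k_j^*\,\cdot\,k_j)$ in the face $\cF_{K_o(3)}$. Normalize any
nonzero term of the sum.
\end{proof}

\begin{lem}\label{lem:exterior}
Let $D$ be a disk, and let $\varphi,\varphi'\in\cF_D$ be pure states of the same
class, possibly equal. Then
\[
 \varphi'(xy)=\varphi'(x)\varphi(y),\qquad x\in\A_{D^-},\ y\in\A_{D^c}.
\]
\end{lem}

\begin{proof}
We may assume that $y$ is local. For large $N$, inward recovery of
$\Gamma_N\setminus D$ gives $y_N\in\A_{\Gamma_N^c}$ such that $\|y_N\|\le\|y\|$ and
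$\psi(xy)=\psi(xy_N)$ for all $\psi\in\cF_D$ and $x\in\A_{D^-}$. Let $\kappa$ be the
GNS representation of $\varphi$. Every weak limit point of $\kappa(y_N)$ commutes
with $\kappa(\A)$, so it is a scalar. This scalar is $\varphi(y)$, because
$\varphi(y_N)=\varphi(y)$. Since $\varphi'$ is a vector state of $\kappa$, we get
$\varphi'(xy)=\lim_N\varphi'(xy_N)=\varphi'(x)\varphi(y)$.
\end{proof}

\subsection{The superselection criterion}

\begin{lem}\label{lem:localize}
Let $\Lambda$ be a cone, and let $\varphi$ be a finitely excited pure state with
$E(\varphi)^+\subset\Lambda$. There is an irreducible representation $\rho$ on $\cH$
that is localized in $\Lambda$ and satisfies
$\varphi=\langle\Omega,\rho(\,\cdot\,)\Omega\rangle$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cones}(ii) and Corollary~\ref{cor:unique}(ii),
$\varphi=\omega$ on $\Lambda^c$. Let $(\cK,\kappa,\xi)$ be the GNS triple of
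$\varphi$. The rule $\kappa(x)\xi\mapsto\pi(x)\Omega$, $x\in\A_{\Lambda^c}$, defines a
nonzero partial isometry $v:\cK\to\cH$ in the algebra
$\cM=(\kappa\oplus\pi)(\A_{\Lambda^c})'$. The corners $\kappa(\A_{\Lambda^c})'$ and
$\pi(\A_{\Lambda^c})'$ of $\cM$ are factors, because $\kappa$ and $\pi$ are
irreducible. Since $v$ connects them, $\cM$ is a factor.

We show that $1_\cK-v^*v$ is an infinite projection of $\cM$, by a trace argument
as in~\cite{Naaijkens}. For $f\notin E(\varphi)$ with $f^+\subset\Lambda$, put
$r_f=\kappa(1-p_{f^+})\in\kappa(\A_{\Lambda^c})'$. Then $r_f\xi=0$. It follows that
$r_f\le1_\cK-v^*v$, and that $r_f\to0$ strongly as $f\to\infty$. On the other hand,
by Lemma~\ref{lem:face}, $r_f$ is a nonzero projection in a unital copy of a matrix
algebra of size at most $q^7$. A normal tracial state on $\kappa(\A_{\Lambda^c})'$
would give every $r_f$ a value at least $q^{-7}$. So there is no such state, and
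$1_\cK$ is infinite. As $1_\cK$ is a finite sum of projections subequivalent to
$r_f$, the projection $r_f$ is infinite, and so is $1_\cK-v^*v$.

Likewise $1_\cH-vv^*$ is infinite. In a factor on a separable Hilbert space, any
two infinite projections are equivalent~\cite[Section~6.3]{KadR}. Hence $v$
extends to a unitary $u:\cK\to\cH$ in $\cM$. It satisfies $u\xi=\Omega$, and we
take $\rho=\Ad u\circ\kappa$.
\end{proof}

For the converse we use the projection argument of \cite[Proposition~5.2]{BV}, as
is done in~\cite{KO}. Three half-planes suffice, and no commuting Hamiltonian is
needed.

\begin{lem}\label{lem:finite}
A representation $\rho$ that satisfies the superselection criterion has a finitely
excited vector state.
\end{lem}

\begin{proof}
For $i=1,2,3$ and $n\ge0$, let $H_i^n=\{h_i\ge n\}$. Let $P_i^n$ be the strong limit
of the decreasing net $\rho(p_F)$, where $F$ runs over the finite subsets of
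$H_i^n$. In the representation $\pi$, the corresponding projection fixes
$\pi(x)\Omega$ as soon as $H_i^n$ misses the support of a local observable $x$. The
region $H_i^0$ lies outside a cone, so $\rho$ and $\pi$ are equivalent on it.
Therefore $P_i^n\to1$ strongly as $n\to\infty$. Fix $n$ so large that
$\eta=P_1^nP_2^nP_3^n\Omega\neq0$.

For a face $f$, consider the triangle of ten faces
\[
 \Delta=\{g:h_j(g)\le h_j(f)+1\text{ for }j=1,2,3\}\supset f^+.
\]
We claim that $\rho(p_\Delta)$ commutes with each $P_i^n$. Write $H=H_i^n$. The claim
is clear if $\Delta\cap H=\varnothing$. Otherwise $\Delta\cap H$ is a disk, and
$n\le h_i(f)+1$. A step from $\Delta\setminus H$ into $H$ raises $h_i$ to $n$ and
raises no other coordinate, so it stays in $\Delta$. Thus $\Delta\setminus H$ is not
adjacent to $H\setminus\Delta$. For finite $F$ with $\Delta\cap H\subset F\subset H$,
outward recovery of $\Delta\setminus H$ now gives
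\[
 I(\Delta\setminus H:F\setminus\Delta\,|\,\Delta\cap H)_\omega=0.
\]
By Lemma~\ref{lem:markov}(ii), $p_\Delta$ commutes with $p_F$, which proves the
claim.

For all but finitely many $f$, the triangle $\Delta$ lies in one of the $H_i^n$, and
then $P_i^n\le\rho(p_\Delta)$. By the claim, $\rho(p_\Delta)\eta=\eta$. Since
$p_\Delta\le p_{f^+}$, such an $f$ is not an excitation of the state of
$\eta/\|\eta\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sectors}}
By Lemma~\ref{lem:finite}, every $a\in\cI$ is the class of a finitely excited pure
state. Conversely, given such a state and any cone, we can move the excitations
deep into the cone by Lemma~\ref{lem:move} and then apply
Lemma~\ref{lem:localize}. So its class belongs to $\cI$.

Let $o$ be the center of $D$. For each $a\in\cI$, choose a pure state
$\varphi_a\in\cF_{K_o(3)}$ of class $a$. By Lemma~\ref{lem:exterior}, all pure states
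of class $a$ in $\cF_D$ agree with $\varphi_a$ on $D^c$. Thus $\sigma_A^a$ is well
defined. If $A\subset A'$ is essential and $D'$ is the hole of $A'$, then
$\cF_{D'}\subset\cF_D$, so $\sigma_{A'}^a$ restricts to $\sigma_A^a$.

By Corollary~\ref{cor:unique}(ii), $\varphi_a$ restricts to an element of
$\Sigma(D^c)$. Its GNS representation has the form $\mathrm{id}\otimes\kappa_a$ on
$\A_D\otimes\A_{D^c}$, where the $\kappa_a$ are irreducible and pairwise
inequivalent. Normal states of inequivalent irreducible representations are at
distance $2$. So for $a\ne b$, the restrictions of $\varphi_a$ and $\varphi_b$ to
$D^c$ are at distance $2$. By Proposition~\ref{prop:extension}, the same holds for
$\sigma_A^a$ and $\sigma_A^b$. Hence these have orthogonal supports, and $\cI$ is
finite.

Finally, by Proposition~\ref{prop:extension}, every element of $\Sigma(A)$ is the
marginal of a state in $\cF_D$. By the Krein--Milman theorem, this compact face is
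the closed convex hull of its pure states. Therefore $\Sigma(A)$ is the convex
hull of the $\sigma_A^a$, and by orthogonality these are its extreme points.
\qed

\section{Merging}\label{sec:merging}

We now place two charges on opposite sides of a line. We describe the states
with these two charges, first in terms of an information convex set and then in
terms of the tensor product.

\begin{setting}\label{setting}
Let $h,L,R,M$ be as in \eqref{eq:halfplanes}, and let $\Lambda_1\subset\{h\le-2\}$
and $\Lambda_2\subset\{h\ge2\}$ be admissible cones. For $i=1,2$, let $B_i$ be a
graph annulus with hole $D_i$, whose outer disk $K_i=D_iB_i$ satisfies
$K_i^{+2}\subset\Lambda_i$.

Let $a,b\in\ceb$, and let $\varphi_1,\varphi_2$ be any pure states of classes $a,b$
with $E(\varphi_i)\subset D_i^-$. Let $\rho_i$ be any irreducible representation on
$\cH$ that is localized in $\Lambda_i$ and satisfies
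$\varphi_i=\langle\Omega,\rho_i(\,\cdot\,)\Omega\rangle$. These exist by
Lemmas~\ref{lem:move} and~\ref{lem:localize}. Put
\[
 \rho=\rho_1\otimes\rho_2,\qquad
 \mu=\langle\Omega,\rho(\,\cdot\,)\Omega\rangle,\qquad Y=(D_1D_2)^c,
\]
and let $\cR_i=\cR^{\varphi_i}_{K_i\to B_i}$ and $\cR=\cR_1\circ\cR_2:\A\to\A_Y$.
\end{setting}

This setting is in force for the rest of the paper. We compare the convex sets
\begin{align*}
 \Sigma_{ab}(Y)&=\{\tau\in\Sigma(Y):\tau_{B_1}=\sigma^a_{B_1},\
 \tau_{B_2}=\sigma^b_{B_2}\},\\
 \cG&=\{\psi\in\cF_{D_1^-\cup D_2^-}:\psi=\varphi_i\text{ on }K_i\text{ for }i=1,2\}.
\end{align*}

\subsection{Filling the holes}

\begin{lem}\label{lem:fill}
Restriction is a bijection $\cG\to\Sigma_{ab}(Y)$, with inverse
$\tau\mapsto\tau\circ\cR$.
\end{lem}

\begin{proof}
We have $\varphi_i\circ\cE_{K_i}=\varphi_i$, where $\cE_{K_i}$ acts trivially on
$D_i$ and maps $\A_{D_i^c}$ into $\A_{B_i}$. So $I(D_i:Z|B_i)_{\varphi_i}=0$ for all
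finite $Z\subset K_i^c$, and hence $\varphi_i\circ\cR_i=\varphi_i$.

Let $\psi\in\cG$. Lemma~\ref{lem:transfer}, applied to $x-\cR_i(x)$ for
$x\in\A_{K_i}$, gives $\psi\circ\cR_i=\psi$. Thus $\psi=\psi|_{\A_Y}\circ\cR$. By
Corollary~\ref{cor:unique}(ii) and Theorem~\ref{thm:sectors},
$\psi|_{\A_Y}\in\Sigma_{ab}(Y)$.

Conversely, let $\tau\in\Sigma_{ab}(Y)$ and put $\psi=\tau\circ\cR$. On the graph
annulus $K_i^{+2}\setminus D_i$, the state $\tau$ is a mixture of extreme points.
Restricting to $B_i$ shows that it equals $\varphi_i$ there. Consequently
\[
 \psi=\varphi_i\circ\cR_i=\varphi_i\ \text{ on }K_i^{+2},\qquad
 \psi=\tau\ \text{ on }(K_1K_2)^c.
\]
Every $f^+$ lies in one of these three regions, so $\psi\in\cG$. Neither $\psi$ nor
a witness of $\tau$ has excitations in $B_1B_2$, and they agree on $(K_1K_2)^c$.
Inward recovery of $B_1$ and of $B_2$ shows that they agree on $Y$.
\end{proof}

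\subsection{The vector state of the tensor product}
The next lemma says that $\mu$ is the Markov merger of $\varphi_1$ and $\varphi_2$
across $M$.

\begin{lem}\label{lem:mu}
We have $\mu=\varphi_1$ on $\Lambda_2^c$ and $\mu=\varphi_2$ on $\Lambda_1^c$.
Moreover $\mu\in\cG$, and $I(L_n\setminus M:R_n|M_n)_\mu=0$ for every $n\ge1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:tensor}, $\rho=\rho_1$ on $\Lambda_2^c$ and $\rho=\rho_2$ on
$\Lambda_1^c$. No $f^+$ meets both cones, so $\mu\in\cG$.

Let $\Theta$ be the map of Lemma~\ref{lem:line} for $\varphi_1$, and let
$x\in\A_{L_n}$. Then
\[
 \langle\Omega,\rho_1(x-\Theta(x))\,w\,\Omega\rangle=0
\]
for all $w\in\rho_1(\A_R)=\pi(\A_R)$, and hence for all $w\in\pi(\A_R)''$. By
Lemma~\ref{lem:tensor} we may take $w=\rho_2(z)$ with $z\in\A_R$. This gives
$\mu(xz)=\mu(\Theta(x)z)$, and Lemma~\ref{lem:markov}(i) applies.
\end{proof}

\begin{prop}\label{prop:dominated}
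A state $\psi$ belongs to $\cG$ if and only if $\psi\le\lambda\mu$ for some
constant $\lambda$.
\end{prop}

\begin{proof}
Suppose that $\psi\le\lambda\mu$. Then $E(\psi)\subset E(\mu)\subset D_1^-\cup D_2^-$.
On the disk $X=K_i^+$ we have $\mu=\varphi_i$, so $\psi(p_X^{\varphi_i})=1$. Let
$x\in\A_{K_i}$. By Lemma~\ref{lem:exterior} for the disk $X$,
\[
 \varphi_i\bigl((x-\varphi_i(x)1)\,y\bigr)=0,\qquad y\in\A_{X^c}.
\]
Lemma~\ref{lem:transfer} gives $\psi(x)=\varphi_i(x)$. Thus $\psi\in\cG$.

Conversely, let $\psi\in\cG$. Take $n$ so large that $\Gamma=L_nR_n$ contains
$K_1K_2$. The states $\psi$ and $\mu$ agree on $K_1$ and on $K_2$. By
Corollary~\ref{cor:unique}(i), they agree on the disk $L_n$ and on the disk
$M_nR_n$. Hence $\psi(p^\mu_{L_n})=\psi(p^\mu_{M_nR_n})=1$. By Lemmas~\ref{lem:mu}
and~\ref{lem:markov}(ii), the product of these two projections is $p^\mu_\Gamma$. So
$\psi(p^\mu_\Gamma)=1$, and in finite dimensions this implies
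$\psi_\Gamma\le\lambda\mu_\Gamma$ for some $\lambda$. Finally,
\[
 \psi=\psi\circ\cE_\Gamma\le\lambda\,\mu\circ\cE_\Gamma=\lambda\mu.\qedhere
\]
\end{proof}

\section{Cyclicity}\label{sec:cyclic}

\begin{prop}\label{prop:cyclic}
The vector $\Omega$ is cyclic for $\rho=\rho_1\otimes\rho_2$.
\end{prop}

The key identity \eqref{eq:nelson} is an analogue of Nelson's form of the Markov
property for Euclidean fields~\cite{Nelson}.

\begin{proof}
Let $e_L\ge e_M$ be the projections onto the closures of $\pi(\A_L)\Omega$ and
$\pi(\A_M)\Omega$. We first show that
\begin{equation}\label{eq:nelson}
 e_L\pi(z)\Omega=e_M\pi(z)\Omega,\qquad z\in\A_R.
\end{equation}
Let $x\in\A_{L_n}$, and let $\Theta$ be the map of Lemma~\ref{lem:line} for $\omega$.
By the Kadison--Schwarz inequality,
$\omega(\Theta(x)^*\Theta(x))\le\omega(\Theta(x^*x))=\omega(x^*x)$. Therefore
\[
 |\langle\pi(x)\Omega,\pi(z)\Omega\rangle|
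 =|\langle\pi(\Theta(x))\Omega,e_M\pi(z)\Omega\rangle|
 \le\|\pi(x)\Omega\|\,\|e_M\pi(z)\Omega\|.
\]
Since $n$ and $x$ are arbitrary, $\|e_L\pi(z)\Omega\|\le\|e_M\pi(z)\Omega\|$, and
\eqref{eq:nelson} follows.

The projection $e_L$ commutes with $\pi(\A_L)''$, which contains $\rho_1(\A_L)$ by
Lemma~\ref{lem:tensor}. Also $\rho_1=\pi$ on $MR$. For $x\in\A_L$ and $z\in\A_R$ we
thus have
\[
 e_L\rho_1(xz)\Omega=\rho_1(x)e_L\pi(z)\Omega=\rho_1(x)e_M\pi(z)\Omega
 \in\overline{\rho_1(\A_L)\Omega}.
\]
The vectors $\rho_1(xz)\Omega$ span a dense subspace, because $\rho_1$ is
irreducible. Hence
\[
 \pi(\A_L)\Omega\subset e_L\cH\subset\overline{\rho_1(\A_L)\Omega}
 \subset\overline{\rho(\A)\Omega}.
\]
The last space is invariant under $\rho(\A_R)=\rho_2(\A_R)$. So it contains all the
vectors $\rho_2(z)\pi(x)\Omega=\rho_2(zx)\Omega$. These span a dense subspace,
because $\rho_2$ is irreducible.
\end{proof}

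\section{The fusion correspondence}\label{sec:fusion}

Consider Setting~\ref{setting}. Choose a graph annulus $B_3$ whose hole contains
$K_1K_2$, and form the two-hole disk $Y_0$ as in Section~\ref{sec:ics}. By
Proposition~\ref{prop:extension}, each element of $\Sigma(Y_0)$ has a unique
extension in $\Sigma(Y)$. For $\sigma\in\cD(V_{ab}^c)$, let $\iota_Y^{abc}(\sigma)$ be
the extension of the state $\iota^{abc}(\sigma)$ in \eqref{eq:iota}.

For $c\in\ceb$, let $\rho^c$ be a representation in the corresponding sector. Let
$Q_{ab}^c$ be the projection onto the closed span of the ranges of all intertwiners
in $(\rho^c,\rho)$. These projections are mutually orthogonal and central in
$\End(\rho)$. Put
\[
 \cS^c=\{T\in\End(\rho):T\ge0,\ \langle\Omega,T\Omega\rangle=1,\
 \supp T\le Q_{ab}^c\}.
\]

\begin{thm}\label{thm:fusion}
For every $c\in\ceb$ we have $N_{ab}^c=\dim(\rho^c,\rho_1\otimes\rho_2)$. If
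$N_{ab}^c>0$, there is a unique affine bijection $T':\cD(V_{ab}^c)\to\cS^c$ such that
\begin{equation}\label{eq:main}
 \iota_Y^{abc}(\sigma)\bigl(\cR(x)\bigr)
 =\bigl\langle\Omega,T'(\sigma)\,(\rho_1\otimes\rho_2)(x)\,\Omega\bigr\rangle
\end{equation}
for all $\sigma\in\cD(V_{ab}^c)$ and $x\in\A$.
\end{thm}

\begin{proof}
\emph{1. All channels together.} Let $\cS$ be the set of positive
$T\in\End(\rho)$ with $\langle\Omega,T\Omega\rangle=1$, and put
$\psi_T=\langle\Omega,T\rho(\,\cdot\,)\Omega\rangle$. By
Proposition~\ref{prop:cyclic}, $(\cH,\rho,\Omega)$ is a GNS triple of $\mu$. So
$T\mapsto\psi_T$ is an affine bijection from $\cS$ onto the states dominated by a
multiple of $\mu$ \cite[Theorem~2.3.19]{BR}. By Proposition~\ref{prop:dominated},
these states form $\cG$. With Lemma~\ref{lem:fill} and
Proposition~\ref{prop:extension}, we obtain affine bijections
\begin{equation}\label{eq:chain}
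 \cS\longrightarrow\cG\longrightarrow\Sigma_{ab}(Y)\longrightarrow
 \{\tau\in\Sigma(Y_0):\tau_{B_1}=\sigma^a_{B_1},\ \tau_{B_2}=\sigma^b_{B_2}\}.
\end{equation}
The last two maps are restrictions, and $\psi_T=\psi_T|_{\A_Y}\circ\cR$.

\emph{2. The outer charge.} Being cyclic for $\rho$, the vector $\Omega$ is
separating for $\End(\rho)$, so $\cS$ spans $\End(\rho)$. The last set in
\eqref{eq:chain} is finite-dimensional, and hence so is $\End(\rho)$.

Write $T\in\cS$ as $\sum_jt_je_j$, with $t_j>0$ and mutually orthogonal minimal
projections $e_j\in\End(\rho)$. The state of the vector $e_j\Omega/\|e_j\Omega\|$ is
pure and lies in $\cG$. So it has a class $c_j\in\ceb$, and $e_j\le Q_{ab}^{c_j}$. Its
excitations lie in the hole of $B_3$, so Theorem~\ref{thm:sectors} gives
\[
 (\psi_T)_{B_3}=\sum_jt_j\|e_j\Omega\|^2\,\sigma_{B_3}^{c_j}.
\]
This equals $\sigma^c_{B_3}$ exactly when all $c_j$ equal $c$, that is, when
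$T\in\cS^c$. Thus \eqref{eq:chain} maps $\cS^c$ onto $\Sigma_{ab}^c(Y_0)$. Let $T'$
be $\iota^{abc}$ followed by the inverse of this bijection. Then \eqref{eq:main}
holds, and it determines $T'$ because $T\mapsto\psi_T$ is injective.

\emph{3. The multiplicity.} Let $W=(\rho^c,\rho)$. Left multiplication identifies
$Q_{ab}^c\End(\rho)$ with the algebra of all operators on the Hilbert space $W$. On
this algebra the faithful functional $\langle\Omega,\,\cdot\,\Omega\rangle$ equals
$\Tr(G\,\cdot\,)$ for a positive invertible $G$. So $T\mapsto G^{1/2}TG^{1/2}$ is an
affine bijection $\cS^c\to\cD(W)$. By Step~2, $\Sigma_{ab}^c(Y_0)$ is affinely
isomorphic to $\cD(W)$, both being empty if $W=0$. Comparing dimensions gives
$N_{ab}^c=\dim W$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:fusion} contains \cite[Theorem~8.3]{KO}. The configuration used
there, described in \cite[Setting~5.3 and Appendix~C]{KO}, is an instance of
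Setting~\ref{setting}, with $h$ equal to the function $u_{12}$ of that appendix.
The states $\varphi_{aD_1}$, $\varphi_{bD_2}$ of that paper are pure, and they agree
with the annular charge states outside disks well inside $D_1$, $D_2$. So they can
serve as $\varphi_1,\varphi_2$, and the representations $\rho_a^{D_1\Lambda_1}$,
$\rho_b^{D_2\Lambda_2}$ as $\rho_1,\rho_2$. The charges are measured there by support
projections on collars of other sizes. This defines the same sets of states: by
Theorem~\ref{thm:sectors}, the $\sigma_A^a$ are orthogonal, and their weights in a
mixture do not change under essential inclusions.
\end{rem}

\appendix
\section{Lattice geometry}\label{app}

The first lemma is the classical shellability of planar disks; compare
\cite[Lemma~A.1]{KO}.

\begin{lem}\label{lem:shelling}
Let $K\subsetneq K'$ be disks. There is a face $f\in K'\setminus K$ such that $Kf$ is
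a disk and $\cN(f)\cap K$ is an arc of $\cN(f)$.
\end{lem}

\begin{proof}
The set $K'\cap\cN(K)$ is nonempty. For $f$ in it, let $H(f)$ be the union of the
finite components of $(Kf)^c$. Since $(K')^c$ is connected and infinite,
$H(f)\subset K'$. Choose $f$ with $H(f)$ of least size.

Suppose that $H(f)\ne\varnothing$. The set $\cN(H(f))$ lies in $Kf$ and has more than
one face, so some $g\in H(f)$ is adjacent to $K$. The region $K^c\setminus H(f)$
consists of $f$ and the infinite component of $(Kf)^c$. It is connected because
$K^c$ is, and it avoids $g$. Hence $H(g)\subset H(f)\setminus g$, a contradiction.
So $Kf$ is a disk.

The set $\cN(f)\cap K$ is nonempty, and it is proper because $K^c$ is connected. If
it were not an arc, $f$ would have neighbors $k,u,k',u'$ in cyclic order with
$k,k'\in K$ and $u,u'\notin K$. A simple path from $k$ to $k'$ in $K$, closed up
through $f$, would separate $u$ from $u'$. This is impossible, as $(Kf)^c$ is
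connected.
\end{proof}

\begin{lem}\label{lem:cones}
Let $\Lambda$ be a cone.
\begin{enumerate}[(i)]
\item For every $j\ge0$ and every face $o$, the region $\{f:K_f(j)\subset\Lambda\}$
meets $C_o(n)$ in an arc for all large $n$.
\item Every finite subset of $\Lambda^c$ lies in a disk that contains no face $f$
with $f^+\subset\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The union of the faces of $K_f(j)$ is a fixed compact set translated by the
center of $f$. It lies in a given open half-plane exactly when that center lies in
a certain parallel half-plane. Applying this to the two sides of $\Lambda$, we find
a translate $\Lambda'$ of $\Lambda$ with the following property: for all but finitely
many $f$, we have $K_f(j)\subset\Lambda$ if and only if the center of $f$ lies in
$\Lambda'$. The centers of the faces of $C_o(n)$ lie in cyclic order on the boundary
of a convex hexagon. For large $n$ this curve surrounds the apex of $\Lambda'$, so
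the two sides of $\Lambda'$ cut it into two pieces. The lengths of both pieces tend
to infinity with $n$.

(ii) The region $\Lambda^c$ consists of the faces that meet the path-connected set
$\mathbb R^2\setminus\Lambda$, so it is connected. The given set therefore lies in a
finite connected $F\subset\Lambda^c$. Adding to $F$ the finite components of $F^c$
gives a disk.

Let $f^+\subset\Lambda$, and consider the ray from the center of $f$ in the direction
of the axis of $\Lambda$. A face containing a point of this ray lies in the
translate of $f^+$ centered at that point, and hence in $\Lambda$. These faces form
an infinite connected subset of $F^c$ containing $f$. So $f$ is not in the disk.
\end{proof}

\end{document}
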